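\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[colorlinks,allcolors=magenta]{hyperref}
\setenumerate{label=\textup{(\alph*)}}

\newcommand{\LA}{\mathcal{A}}
\newcommand{\LH}{\mathcal{H}}
\newcommand{\LO}{\mathcal{O}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\V}{\mathbf{V}}
\newcommand{\ZFC}{\mathsf{ZFC}}
\newcommand{\cc}{\mathfrak{c}}
\newcommand{\avec}{\mathfrak{a}_{\mathrm{vec},F}}
\newcommand{\nonM}{\mathrm{non}(\mathcal{M})}
\newcommand{\bb}{\mathrm{bb}^\infty(E)}
\newcommand{\restr}{\upharpoonright}
\newcommand{\spn}[1]{\langle #1\rangle}
\DeclareMathOperator{\dom}{dom}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{ques}{Question}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\title{Madness in vector spaces, by Baire category}
\author{Claude}
\date{Autonomous unpublished manuscript}

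\begin{document}

\begin{abstract}
We give short proofs of Smythe's results on maximal almost disjoint families of subspaces of a countable vector space: $\ZFC$ does not decide the least infinite size $\avec$ of such a family of block subspaces, many sizes can occur at once, and no full family is analytic. The first is reduced to two elementary theorems of $\ZFC$, which together show that $\avec=\aleph_1$ exactly when $\nonM=\aleph_1$. The last is proved without games or Ramsey theory.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

A \emph{mad family} on $\omega$ is a collection of infinite sets that is maximal subject to having pairwise finite intersections. Three facts about infinite mad families are classical. Their least size $\mathfrak a$ is not decided by $\ZFC$ (see \cite{Blass,Kunen}), they can exist in many sizes simultaneously \cite{Hechler}, and they are never analytic \cite{Mathias}. Smythe \cite{Smythe} found counterparts of these facts in linear algebra.

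Fix a countable, possibly finite, field $F$ and an $F$-vector space $E$ with basis $(e_n)_{n\in\omega}$. For nonzero vectors, $x>N$ means that the support of $x$ in this basis lies above $N$, and $x<y$ means that the support of $x$ lies below that of $y$. A \emph{block sequence} is a $<$-increasing sequence of nonzero vectors. A \emph{block subspace} is the span of an infinite block sequence.

\begin{defn}
Subspaces of $E$ are \emph{almost disjoint} when their intersection has finite dimension. A family of pairwise almost disjoint infinite-dimensional subspaces is \emph{mad} when no infinite-dimensional subspace is almost disjoint from all of its members. We write $\avec$ for the least size of an infinite mad family consisting of block subspaces.
\end{defn}

Let $\nonM$ be the least size of a nonmeager set of reals. The following theorem collects the main results of \cite{Smythe}, namely Corollaries 2.11 and 3.2 and Theorems 3.3, 3.5, 3.6 and 4.10 there. The poset $\Q_\kappa$ is defined in \S\ref{sec:cons}, and fullness in \S\ref{sec:def}.

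\begin{thm}[Smythe]\label{thm:main}\leavevmode
\begin{enumerate}
\item $\nonM\leq\avec$.
\item In the Cohen and Sacks models, $\avec=\aleph_1<\cc$. In the random model, $\mathfrak a=\aleph_1<\avec=\aleph_2$.
\item For $\kappa$ regular and uncountable, the ccc poset $\Q_\kappa$ forces that $\kappa\leq\cc\leq(\kappa^{\aleph_0})^\V$ and that each uncountable cardinal below $\kappa$ is the size of a mad family of block subspaces.
\item No full mad family of subspaces is analytic.
\end{enumerate}
\end{thm}

Our purpose is to prove this theorem more simply. We first describe the existing proofs and what replaces them.

In \cite{Smythe}, part (a) is obtained by proving $\mathfrak b\leq\avec$, passing from vectors to their supports, and invoking a statement extracted from the proof that Brendle and Garc\'ia \'Avila \cite{BGA} gave for $|F|=2$. We use one dimension count. It applies to arbitrary subspaces, for which Yung \cite{Yung} has shown that infinite mad families are uncountable.

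For the Cohen and Sacks models, \cite{Smythe} has two separate constructions with forcing names, and the second requires a further argument about iterations. Smythe \cite{Smythe2} later derived $\avec=\aleph_1$ from a parametrized $\diamondsuit$ principle, which is verified in particular models using the theory of Moore, Hru\v s\'ak and D\v zamonja \cite{MHD}. We show directly that $\nonM=\aleph_1$ is enough, so that neither names nor guessing principles are needed. The plan of this argument comes from Pelayo G\'omez's recent proof \cite{PG} that $\mathfrak d=\aleph_1$ implies $\mathfrak a=\aleph_1$.

For (c) we keep Smythe's version of Hechler's forcing and only shorten the verification. The proof of (d) in \cite{Smythe} rests on the Gowers-type dichotomy of \cite{SmytheRamsey}, which we replace by the Baire category theorem. When $|F|=2$, Horowitz and Shelah \cite{HS} have proved (d) without assuming fullness.

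The paper proceeds as follows. In \S\ref{sec:zfc} we compare $\avec$ with $\nonM$ (Theorems \ref{thm:lower} and \ref{thm:upper}). Parts (b) and (c) are proved in \S\ref{sec:cons}, and part (d) in \S\ref{sec:def}. Some consequences are recorded in \S\ref{sec:fin}. Beyond basic forcing and descriptive set theory, we quote only Theorem \ref{thm:bart} and the values of classical cardinal invariants in the standard models.

\section{Cardinality: Bounds in $\ZFC$}\label{sec:zfc}

Angle brackets denote linear span. An infinite-dimensional subspace $W$ contains vectors $x>N$ for every $N$, since projection onto the first $N+1$ coordinates is not injective on $W$. In particular, any finite block sequence can be continued inside $W$. The remaining linear algebra that we need is this:

\begin{lemma}\label{lem:lin}
Let $W,Y,U$ be subspaces of $E$, with $U$ finite-dimensional.
\begin{enumerate}
\item $\dim(W\cap(Y+U))\leq\dim(W\cap Y)+\dim U$. Hence, if $W$ and $Y$ are almost disjoint, then for some $N$, no $x>N$ in $W$ belongs to $Y+U$.
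\item If $x\notin Y+U$, then $(U+\spn x)\cap Y=U\cap Y$. Hence, if a sequence satisfies $x_n\notin Y+\spn{x_m:m<n}$ for all but finitely many $n$, then its span is almost disjoint from $Y$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) The natural map $W\cap(Y+U)\to(Y+U)/Y$ has kernel $W\cap Y$.
(b) If $u+\lambda x\in Y$ with $u\in U$ and $\lambda\neq0$, then $x\in Y+U$.
\end{proof}

We use the standard combinatorial description of $\nonM$. A variant of it also enters the proofs in \cite{BGA,Smythe}.

\begin{thm}[Bartoszy\'nski \cite{Bart}; see also \S5 of \cite{Blass}]\label{thm:bart}
Given fewer than $\nonM$ functions from a countable set to $\omega$, some function agrees with each of them at only finitely many points.
\end{thm}

In the next proof we build a subspace one vector at a time, in such a way that each member of the family rules out at most $n+1$ candidates for the $n$th vector. The coding which then avoids these small sets is standard, and sets of this kind were used by Brendle, Spinas and Zhang \cite{BSZ} to bound the size of maximal cofinitary groups.

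\begin{thm}\label{thm:lower}
If a mad family $\LA$ of subspaces has a member of infinite codimension, then $|\LA|\geq\nonM$.
\end{thm}

\begin{proof}
Let $Y_0$ be such a member, let $(y_i)$ be a basis of $Y_0$, and let $(z_n)$ be linearly independent modulo $Y_0$. For $s\in\omega^{\leq\omega}$, put
\[
X_s=\spn{z_n+y_{s(n)}:n\in\dom s}.
\]
For every $t\in\omega^\omega$, the space $X_t$ is infinite-dimensional and $X_t\cap Y_0=\{0\}$. Assuming $|\LA|<\nonM$, we find $t$ such that $X_t$ is also almost disjoint from each $Y\in\LA\setminus\{Y_0\}$.

By Lemma \ref{lem:lin}(a), we may replace each such $Y$ by a subspace of finite codimension in $Y$, and so assume that $Y\cap Y_0=\{0\}$. For $s\in\omega^n$, let
\[
B_Y(s)=\{i:z_n+y_i\in Y+X_s\}.
\]
The vectors $y_i$ with $i\in B_Y(s)$ are independent and lie in $Y_0\cap(Y+X_s+\spn{z_n})$. By Lemma \ref{lem:lin}(a), $|B_Y(s)|\leq n+1$.

Let $\pi_j(i)$ be the exponent of the $j$th prime in $i+1$. Write $B_Y(s)\subseteq\{b_0,\dots,b_n\}$ and set $f_Y(s,j)=\pi_j(b_j)$ for $j\leq n$. Theorem \ref{thm:bart} provides a function $g$ on the pairs $(s,j)$ that agrees with each $f_Y$ only finitely often. Choose $t(n)$ recursively so that
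\[
\pi_j(t(n))=g(t\restr n,j)\quad\text{for all }j\leq n.
\]
If $t(n)\in B_Y(t\restr n)$, then $f_Y(t\restr n,j)=g(t\restr n,j)$ for some $j$. For each $Y$, this happens for only finitely many $n$. Lemma \ref{lem:lin}(b) now shows that $X_t$ is almost disjoint from $Y$, contradicting maximality.
\end{proof}

In an almost disjoint family with at least two members, every member has infinite codimension. This proves Theorem \ref{thm:main}(a).

We turn to the upper bound. As in \cite{PG}, a subspace $W$ is caught by using the hypothesis twice. The first use yields an ordinal $\gamma$, and the second deals with the members of the family built before stage $\gamma$. The members built from stage $\gamma$ onward must be kept out of the way in advance, which we arrange by counting dimensions. The thinning in Step 2 is like that in \cite{Smythe2}.

\begin{thm}\label{thm:upper}
If $\nonM=\aleph_1$, then $\avec=\aleph_1$.
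\end{thm}

\begin{proof}
With $E$ discrete, the space $\bb\subseteq E^\omega$ of infinite block sequences is homeomorphic to $\omega^\omega$. Fix nonmeager sets $S\subseteq\bb$ and $C\subseteq\mathcal P(\omega)$ of size $\aleph_1$, and list $S\times C$ as $(v^\delta,c_\delta)$, $\delta<\omega_1$. Let $\delta^*\leq\delta$ be least with $v^{\delta^*}=v^\delta$. Write each $\delta$ as an increasing union of sets $K^\delta_n$ with $|K_n^\delta|\leq n$. Cut $v^\delta$ into pieces by setting
\[
V_n^\delta=\spn{v^\delta_k:(n+1)!\leq k<(n+2)!},\qquad V^\delta_{<n}=\sum_{m<n}V^\delta_m.
\]

\emph{Step 1: choosing a vector from each piece.} By recursion on $\delta$, choose
\begin{equation}\label{eq:choose}
x_n^\delta\in V_n^\delta\setminus\Bigl(V^\delta_{<n}+\sum_{\beta\in K_n^\delta}\bigl(V^\beta_{<n}+\spn{x_n^\beta}\bigr)\Bigr).
\end{equation}
This is possible because each $V^\beta_{<n}$ has dimension $(n+1)!-1$, so the space removed has dimension less than $(n+1)\cdot(n+1)!=\dim V_n^\delta$. Let $Z_\delta$ be the block subspace $\spn{x_n^\delta:n\in\omega}$.

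We claim that $Z_\beta$ and $Z_\delta$ are almost disjoint whenever $\delta^*\leq\beta<\delta$. For all large $n$ we have $\beta\in K_n^\delta$ and $\delta^*\in K_n^\beta\cup\{\beta\}$. For these $n$, writing $L_n=V^\beta_{<n}+V^\delta_{<n}$, we get from \eqref{eq:choose} that
\[
x_n^\beta\notin L_n\quad\text{and}\quad x_n^\delta\notin L_n+\spn{x_n^\beta}.
\]
Since $L_n$ contains $x^\beta_m$ and $x^\delta_m$ for $m<n$, no such $n$ can be the largest index with a nonzero coefficient in a relation $\sum\lambda_mx_m^\beta=\sum\mu_mx_m^\delta$. The claim follows.

\emph{Step 2: thinning.} We define subspaces $X_\delta\subseteq Z_\delta$, possibly of finite dimension, by a second recursion. Once $X_\beta$ is known for all $\beta<\gamma$, define $\Phi_\gamma(c)\subseteq c$ for each $c\subseteq\omega$ as follows. Go through $c$ in increasing order. If $u$ is the set of numbers kept so far, keep $n$ exactly when
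\begin{equation}\label{eq:keep}
V_n^\gamma\cap\Bigl(X_\beta+\sum_{m\in u}V_m^\gamma\Bigr)=\{0\}\quad\text{for all }\beta\in K^\gamma_{|u|}.
\end{equation}
Then put
\[
X_\delta=\spn{x_n^\delta:n\in\Phi_{\delta^*}(c_\delta)}.
\]
For $\beta<\delta^*$, the space $X_\delta$ is almost disjoint from $X_\beta$ by \eqref{eq:keep} and Lemma \ref{lem:lin}(b). For $\delta^*\leq\beta<\delta$, the same holds by Step 1. Thus the infinite-dimensional $X_\delta$ form an almost disjoint family $\LA$ of block subspaces.

\emph{Step 3: maximality.} Suppose that $W$ is infinite-dimensional and almost disjoint from every $X_\beta$. The block sequences with infinitely many pieces inside $W$ form a dense $G_\delta$ set, which must meet $S$. So there is a $\gamma$, with $\gamma^*=\gamma$, for which $J=\{n:V_n^\gamma\subseteq W\}$ is infinite.

For each $k$, the set of $c$ such that $\Phi_\gamma(c)$ contains an element of $J$ above $k$ is open. It is also dense. Indeed, a finite initial segment of $c$ determines a set $u$ of kept numbers. By Lemma \ref{lem:lin}(a), every sufficiently large $n\in J$ satisfies \eqref{eq:keep} for this $u$, and we may take such an $n$ as the next element of $c$.

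Hence $\Phi_\gamma(c)\cap J$ is infinite for some $c\in C$. Take $\delta$ with $(v^\delta,c_\delta)=(v^\gamma,c)$. Then $\delta^*=\gamma$, and $x_n^\delta\in X_\delta\cap W$ for all $n\in\Phi_\gamma(c)\cap J$, a contradiction.

So $\LA$ is mad. Its members have infinite codimension, as they use at most one vector from each piece. By Theorem \ref{thm:lower}, $|\LA|=\aleph_1$.
\end{proof}

\section{Cardinality: Forcing extensions}\label{sec:cons}

The Cohen, Sacks and random models result from adding $\aleph_2$ reals of the respective kind to a model of $\mathsf{CH}$, by a countable support iteration in the Sacks case. All three satisfy $\cc=\aleph_2$. The first two satisfy $\nonM=\aleph_1$, and the third satisfies $\mathfrak a=\aleph_1$ and $\nonM=\aleph_2$ (see \S11 of \cite{Blass}). Since $\avec\leq\cc$ by Zorn's Lemma, Theorems \ref{thm:lower} and \ref{thm:upper} give Theorem \ref{thm:main}(b):

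\begin{cor}
In the Cohen and Sacks models $\avec=\aleph_1<\cc$, and in the random model $\aleph_1=\mathfrak a<\avec=\aleph_2$.\qed
\end{cor}

Next we consider the adaptation of Hechler's poset \cite{Hechler} introduced in \cite{Smythe}. Let $I$ be a nonempty set partitioned into uncountable sets, called \emph{columns}. A condition in $\Q(I)$ is a finite partial function $p$ from $I$ to the finite block sequences. We put $q\leq p$ if $\dom q\supseteq\dom p$, each $p(i)$ is an initial segment of $q(i)$, and
\[
\spn{q(i)}\cap\spn{q(j)}=\spn{p(i)}\cap\spn{p(j)}
\]
for all distinct $i,j\in\dom p$ in the same column. For a generic filter $G$, let $X_i$ be the span of $\bigcup\{p(i):p\in G,\ i\in\dom p\}$.

\begin{thm}\label{thm:spectrum}
$\Q(I)$ is ccc. It forces that $|I|\leq\cc\leq(|I|^{\aleph_0})^\V$ and that, for each column $C$, $\{X_i:i\in C\}$ is a mad family of block subspaces of size $|C|$.
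\end{thm}

\begin{proof}
The union of two conditions that agree on their common domain extends both. There are countably many finite block sequences, so the $\Delta$-system lemma gives the ccc. Counting nice names gives the upper bound on $\cc$.

We can extend $p$ by adding a point to its domain. By Lemma \ref{lem:lin}(b), we can also append to $p(i)$ any vector above all those occurring in $p$. So, by genericity, the $X_i$ are pairwise distinct block subspaces, and $|I|\leq\cc$. The ordering makes those in one column almost disjoint.

Suppose that $W\in\V[G]$ is infinite-dimensional and almost disjoint from $X_j$ for all $j\in C$. A nice name $\dot W$ for $W$ is countable, so there is an $i\in C$ outside the domains of all conditions occurring in $\dot W$. Take $N$ and $q\in G$, with $i\in\dom q$, such that $q$ forces that $\dot W\cap\dot X_i$ contains no vector above $N$. By Lemma \ref{lem:lin}(a), there is an $x\in W$, above $N$ and above $q(i)$, such that
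\[
x\notin X_j+\spn{q(i)}\quad\text{for all }j\in C\cap\dom q.
\]
Take $p\in G$ with $(\check x,p)\in\dot W$, and $r\in G$ below $p$ and $q$. Let $r'$ be obtained from $r$ by replacing $r(i)$ with $q(i)^\frown x$.

Since $i\notin\dom p$, we have $r'\leq p$. We also have $r'\leq q$: for $j\neq i$ in $C\cap\dom q$, Lemma \ref{lem:lin}(b) and $r\leq q$ give
\[
\spn{q(i)^\frown x}\cap\spn{r(j)}=\spn{q(i)}\cap\spn{r(j)}=\spn{q(i)}\cap\spn{q(j)}.
\]
But $r'$ forces $\check x\in\dot W\cap\dot X_i$, contrary to the choice of $q$.
\end{proof}

Take as columns the sets $\{\alpha\}\times\alpha$, for the uncountable limit ordinals $\alpha<\kappa$. Smythe's poset $\Q_\kappa$ consists of the conditions whose sequences all have the same length, and these are dense in $\Q(I)$. If $\kappa>\aleph_1$, then $|I|=\kappa$ and Theorem \ref{thm:main}(c) follows. If $\kappa=\aleph_1$, both the poset and the assertion are trivial.

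\section{Definability without Ramsey theory}\label{sec:def}

In this section, $\LA$ is an infinite mad family of arbitrary subspaces, viewed as a subset of $2^E$. Let $\LH$ be the set of block subspaces that have infinite-dimensional intersection with infinitely many members of $\LA$. Thus $E\in\LH$. We write $\LH\restr X$ for the set of members of $\LH$ contained in $X$. A \emph{tail} of a block subspace is the span of a final segment of its block basis. By Lemma \ref{lem:lin}(a), $\LH$ is closed under taking tails.

\begin{defn}[\cite{Smythe}]
$\LA$ is \emph{full} if the following holds for all sets $D\subseteq E$ and all $X\in\LH$: if each member of $\LH\restr X$ has a block subspace contained in $D$, then some member of $\LH\restr X$ is contained in $D$.
\end{defn}

Call $\LO\subseteq\LH$ \emph{open} if it includes every member of $\LH$ that has a tail contained in a member of $\LO$. Call it \emph{dense below $X$} if every member of $\LH\restr X$ contains a member of $\LO$. The next lemma restates the $(p)$-property of $\LH$ from Lemma 4.8 of \cite{Smythe}; see also \cite{Yung}. Theorem \ref{thm:lower} lets us prove it by attending to a single member of $\LA$.

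\begin{lemma}\label{lem:p}
If $X\in\LH$ and the sets $\LO_n$, $n\in\omega$, are open and dense below $X$, then they have a common member in $\LH\restr X$.
\end{lemma}

\begin{proof}
Choose $X\supseteq X_0\supseteq X_1\supseteq\cdots$ with $X_n\in\LO_n$. Applying maximality to the span of a block sequence whose $n$th term lies in $X_n$, we get $Y\in\LA$ with $Y\cap X_n$ infinite-dimensional for every $n$. Now choose a block sequence $(x_n)$ with $x_n\in X_n$ and
\[
x_n\in Y\ \text{ for even }n,\qquad x_n\notin Y+\spn{x_m:m<n}\ \text{ for odd }n.
\]
The odd steps are possible by Lemma \ref{lem:lin}(a), because $X_n$ has infinite-dimensional intersection with a member of $\LA$ other than $Y$.

Let $Z=\spn{x_n:n\in\omega}$. The infinite-dimensional spaces $Z\cap Y'$, for $Y'\in\LA$, form a mad family in $Z$, and its member $Z\cap Y$ has infinite codimension in $Z$. By Theorem \ref{thm:lower}, with $Z$ in place of $E$, this family is infinite. So $Z\in\LH\restr X$. Each $X_n$ contains a tail of $Z$, whence $Z\in\LO_n$.
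\end{proof}

We now prove Theorem \ref{thm:main}(d). As in \cite{Smythe}, the contradiction will be a member of $\LA$ that fails to be almost disjoint from another. Finding it by pruning a parametrization of $\LA$ is in the spirit of T\"ornquist's proof \cite{Tornquist} of Mathias' theorem.

\begin{thm}
If $\LA$ is full, then it is not analytic.
\end{thm}

\begin{proof}
Suppose that $f:\omega^\omega\to2^E$ is continuous with range $\LA$. List the basic open subsets of $\omega^\omega$ as $N_k$, $k\in\omega$. For $Z\in\LH$, consider the nonempty set
\[
P(Z)=\{r\in\omega^\omega:f(r)\cap Z\text{ is infinite-dimensional}\}.
\]
It is monotone in $Z$ and is unchanged when $Z$ is replaced by a tail. So for each $k$, the set of $X\in\LH$ satisfying
\begin{equation}\label{eq:decide}
P(X)\cap N_k=\emptyset,\quad\text{or}\quad P(Z)\cap N_k\neq\emptyset\text{ for all }Z\in\LH\restr X,
\end{equation}
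is open and dense below $E$. By Lemma \ref{lem:p}, fix $X\in\LH$ satisfying \eqref{eq:decide} for every $k$, and let $P$ be the closure of $P(X)$.

For each $k$ such that $N_k$ meets $P$, put
\[
U_k=\bigcup\{f(r):r\in N_k\cap P\}\setminus\{0\}.
\]
By \eqref{eq:decide}, every member of $\LH\restr X$ meets $U_k$. Apply fullness to $D=E\setminus U_k$ and an arbitrary $X'\in\LH\restr X$. It gives a $Z\in\LH\restr X'$ all of whose block subspaces meet $U_k$. The $Z\in\LH$ with this last property therefore form a set that is dense below $X$, and it is clearly open. By Lemma \ref{lem:p} again, there is a single $Z\in\LH$ all of whose block subspaces meet all of the sets $U_k$.

Take distinct $Y_0,Y_1\in\LA$ having infinite-dimensional intersection with $Z$. For $i<2$ and $m\in\omega$, the set
\[
G_{i,m}=\{r\in P:f(r)\cap Y_i\text{ contains a vector above }m\}
\]
is relatively open in $P$, by continuity. It is also dense in $P$: if $N_k$ meets $P$, then $U_k$ meets any block subspace of $Z\cap Y_i$ supported above $m$, so $N_k$ meets $G_{i,m}$. By the Baire category theorem, some $r$ lies in every $G_{i,m}$. Then $f(r)\in\LA$ has infinite-dimensional intersection with both $Y_0$ and $Y_1$, which is impossible.
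\end{proof}

\section{Further remarks and an open question}\label{sec:fin}

Theorem \ref{thm:upper} also gives the result of \cite{Smythe2} that $\avec=\aleph_1$ in the Miller model, where $\nonM=\aleph_1$.

Its proof works for subsets of $\omega$ as well. Read integers for vectors, increasing sequences for block sequences, unions for sums and spans, and cardinality for dimension. The resulting mad family is infinite because its members have density zero. Thus $\nonM=\aleph_1$ implies $\mathfrak a=\aleph_1$, a companion to the theorem of \cite{PG}.

Smythe asks in \cite{Smythe} whether $\avec$ can depend on the field, or change when arbitrary subspaces are allowed. By Theorems \ref{thm:lower} and \ref{thm:upper}, all of these cardinals equal $\nonM$ whenever $\nonM\in\{\aleph_1,\cc\}$, and in particular whenever $\cc\leq\aleph_2$. Our arguments leave the following case of his questions open.

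\begin{ques}
Can these cardinals differ from one another when $\aleph_1<\nonM<\cc$?
\end{ques}

\end{document}
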